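\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,stmaryrd,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RM}{\operatorname{RM}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\nkd}[3]{\ensuremath{\llbracket #1,#2,#3\rrbracket}}

\title{Building the shortest codes with transversal CCZ\\
using cube blocks and power moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the minimum length, at distances $3$ and $4$, of a CSS code with three
logical qubits whose logical CCZ is a product of single-qubit diagonal gates. If every
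physical gate is $T$ or $T^\dagger$, the minimum lengths are $48$ and $52$. Thus the
$\nkd{48}{3}{3}$ code of Lu and Brown~\cite{LB} is optimal, and a new $\nkd{52}{3}{4}$
code improves on their $\nkd{64}{3}{4}$ codes. If arbitrary $Z$-rotations are allowed,
the minimum lengths are $47$ and $48$, and the gates $T$, $T^\dagger$ and $ZT$ suffice to
attain them. The new codes are explicit and can be checked by hand. The lower bounds
combine moment inequalities with the classification of Wills, Jain, and Singh~\cite{WJS}.
We also give $\nkd{71}{3}{5}$, $\nkd{72}{3}{6}$, $\nkd{207}{3}{7}$ and $\nkd{208}{3}{8}$
codes that use only $T$ and $T^\dagger$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A universal fault-tolerant gate set must contain a non-Clifford gate, and a product of
single-qubit rotations can supply one without spreading errors. Triorthogonal codes and
their generalizations obtain such a gate from physical $T$ gates followed by a Clifford
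correction~\cite{BH,CH,HH}. Distillation protocols treat the correction as free, but it
may contain $CZ$ gates within the block. Codes that need no entangling correction are
studied in~\cite{Haah,RK,SJ}. For one logical CCZ, Jacinto et al.~\cite{Jac} found
distillation codes of length $47$ at distance $3$ and length $48$ at distance $4$, and
Wills, Jain, and Singh~\cite{WJS} proved these lengths minimal when a correction is
allowed. Lu and Brown~\cite{LB} showed that the $47$-qubit code of~\cite{Jac} needs
$CZ$ gates. They then found codes that use only $T$ and $T^\dagger$, the shortest of
which have length $48$ at distance $3$ and length $64$ at distance $4$.

This paper finds the exact minimum lengths when no entangling correction is allowed. As
in~\cite{CH,LB}, we describe a CSS code by a binary matrix $G=[K;S]$ with three
$X$-logical rows $K$, $s$ $X$-stabilizer rows $S$, and $n$ columns. Write
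$\mathcal C_2\subset\mathcal C_1$ for the row spaces of $S$ and $G$. Column $j$ consists
of a \emph{label} $\alpha_j\in\F_2^3$ and a \emph{syndrome} $\beta_j\in\F_2^s$, and it
defines the linear form
\[
c_j(x,y)=\alpha_j\cdot x+\beta_j\cdot y,\qquad x\in\F_2^3,\quad y\in\F_2^s.
\]
The logical state $|x\rangle$ is the equal superposition of the words $c(x,y)$ over $y$.
A \emph{$Z$-logical} is a set of coordinates whose forms add up to a nonzero form in $x$
alone, and $d_Z$ is the least size of such a set. The distance is $d=\min(d_X,d_Z)$, where
$d_X$ is the least weight of a word $c(x,y)$ with $x\ne0$. The code is \emph{projective}
if its syndromes are distinct and nonzero. We write $[P]$ for the indicator of a
statement $P$.

Up to a phase, every single-qubit diagonal gate is
$T^\gamma=\operatorname{diag}(1,e^{i\pi\gamma/4})$ for some real $\gamma$. The product
$\bigotimes_jT^{\Gamma_j}$ acts as logical CCZ exactly when
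\begin{equation}\label{eq:ccz}
\Phi(x,y):=\sum_{j=1}^n\Gamma_j\,c_j(x,y)\equiv4x_1x_2x_3\pmod 8
\qquad\text{for all }x,y,
\end{equation}
with each $c_j$ read as the integer $0$ or $1$. We distinguish two kinds of solution:
\begin{itemize}
\item a \emph{rotation implementation} is any real solution $\Gamma$ of~\eqref{eq:ccz};
\item a \emph{$T/T^\dagger$ implementation} is a solution with $\Gamma\in\{\pm1\}^n$.
This is the notion called single-qubit transversal in~\cite{LB}.
\end{itemize}

\begin{theorem}[Minimum lengths]\label{thm:main}
Among CSS codes with three logical qubits:
\begin{enumerate}
\item[(i)] the least length admitting a $T/T^\dagger$ implementation of CCZ is $48$ for
$d\ge3$ and $52$ for $d\ge4$;
\item[(ii)] the least length admitting a rotation implementation of CCZ is $47$ for
$d\ge3$ and $48$ for $d\ge4$.
\end{enumerate}
\end{theorem}

The theorem covers degenerate codes and any number of stabilizers. The upper bound $48$ in
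part~(i) is the code $\mathcal Q_{48}$ of Lu and Brown, and the other three upper bounds
are constructed here. All four lower bounds use one computer-assisted result
of~\cite{WJS}, quoted as Theorem~\ref{thm:wjs}. None of our own arguments uses a
computer. Table~\ref{tab:summary} compares the lengths.

\begin{table}[ht]
\centering
\begin{tabular}{@{}cccc@{}}
\toprule
$d$ & $T/T^\dagger$, bounds from~\cite{WJS,LB} & $T/T^\dagger$, this work
& rotations, this work\\
\midrule
$3$ & $47\le n\le48$ & $n=48$ & $n=47$\\
$4$ & $48\le n\le64$ & $n=52$ & $n=48$\\
$5,\ 6$ & no code given & $n\le71,\ 72$ & $n\le71,\ 72$\\
$7,\ 8$ & no code given & $n\le207,\ 208$ & $n\le207,\ 208$\\
\bottomrule
\end{tabular}
\caption{Least length $n$ for a logical CCZ with no entangling correction.}
\label{tab:summary}
\end{table}

Our codes are assembled from copies of the $\nkd832$ cube code~\cite{KYP,Cam}. Closely
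related layouts appear in distillation, where Clifford gates are free. Balada Gaggioli and
Mare\v cek~\cite{BM} found a distance-$4$ CCZ factory made of six cubes with a SAT solver.
Gong et al.~\cite{GPRW} distill nine CCZ states to one at distance $3$ with a projective
Reed--Solomon code over $\F_8$. Our addition is a counting criterion that controls the
whole phase~\eqref{eq:ccz}, including its Clifford part.

The lower bounds use power moments in the manner of Pless~\cite{Pless}, applied to signed
weights. Ehara and Haruna~\cite{EH} also compare moments between logical states. Their
bound holds for all quantum codes, and for a $T/T^\dagger$ implementation of CCZ it gives
$n\ge12$ at distance $3$ and $n\ge16$ at distance $4$. For CSS codes the first two moments
can be evaluated exactly, which leads to much larger bounds.

Section~\ref{sec:cube} sets up the cube construction and Section~\ref{sec:codes} builds the
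codes. Section~\ref{sec:lower} proves the lower bounds and answers a question of~\cite{LB}
on subspace-complement supports. Section~\ref{sec:discussion} lists what remains open. Two
proofs are deferred to the appendices.

\section{Cube construction of codes}\label{sec:cube}

In this section we reduce Equation~\eqref{eq:ccz} to a count of the zeros of affine maps.
We begin with three facts that both the constructions and the bounds use.

\begin{lemma}[Operations on codes]\label{lem:ops}
Suppose that $G$ and $\Gamma$ satisfy~\eqref{eq:ccz}.
\begin{enumerate}
\item[(a)] The code has three logical qubits and $d_X\ge d_Z$, so $d=d_Z$.
\item[(b)] \emph{Shortening.} Let $d_Z\ge2$. For every coordinate $j$ there is a code on
the other $n-1$ qubits that satisfies~\eqref{eq:ccz} with the same exponents and has
distance at least $d_Z-1$. Equality holds if $j$ lies in a $Z$-logical of size $d_Z$.
\item[(c)] \emph{Splitting and merging.} Replacing column $j$ by several copies whose
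exponents sum to $\Gamma_j$ modulo $8$ preserves~\eqref{eq:ccz} and $d_Z$. So do the
reverse operation and the deletion of a zero column.
\end{enumerate}
\end{lemma}
Appendix~\ref{app:facts} contains the proof.

\begin{definition}[Parity scheme]\label{def:scheme}
A \emph{parity scheme} is a list of affine maps
$\varphi_1,\dots,\varphi_N\colon\F_2^3\times\F_2^r\to\F_2^3$ such that
\begin{equation}\label{eq:scheme}
\#\{i:\varphi_i(x,y)=0\}\equiv[x=x^*]+\lambda(y)+\varepsilon\pmod2
\qquad\text{for all }x,y,
\end{equation}
for some point $x^*$, linear form $\lambda$, and constant $\varepsilon$. We call $\lambda$
the \emph{defect}. Let $A_i$ be the linear part of $\varphi_i$. The \emph{block distance}
$\delta$ is the least size of a set $I$ for which $\sum_{i\in I}u_i\cdot A_i(x,y)$ is a
nonzero form in $x$ alone, for some vectors $u_i\in\F_2^3$.
\end{definition}

Translating $x$ moves $x^*$ and changes neither the $A_i$ nor $\lambda$. We may therefore
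take $x^*=(1,1,1)$, so that $[x=x^*]=x_1x_2x_3$.

\begin{proposition}[Cube construction]\label{prop:cube}
Take a parity scheme with $x^*=(1,1,1)$. Index $8N$ qubits by pairs $(i,u)$ with
$1\le i\le N$ and $u\in\F_2^3$. With stabilizer variables $y$ and $w_1,\dots,w_N\in\F_2$,
set
\begin{equation}\label{eq:cube}
c_{i,u}=w_i+u\cdot A_i(x,y),\qquad \Gamma_{i,u}=(-1)^{u\cdot\varphi_i(0,0)}.
\end{equation}
Then $\Phi\equiv4x_1x_2x_3+4\lambda(y)\pmod8$ and $d_Z=2\delta$. In particular, a scheme
with zero defect gives an $\nkd{8N}{3}{2\delta}$ code with a $T/T^\dagger$ implementation.
\end{proposition}

\begin{proof}
Fix $i$ and put $p=\varphi_i(0,0)$ and $v=A_i(x,y)$. A bit $c$ equals $(1-(-1)^c)/2$, so
orthogonality of characters gives
\[
\sum_u\Gamma_{i,u}c_{i,u}
=\frac12\sum_u(-1)^{u\cdot p}-\frac{(-1)^{w_i}}2\sum_u(-1)^{u\cdot(p+v)}
=4[p=0]-4(-1)^{w_i}[v=p].
\]
Modulo $8$ this is $4[\varphi_i(0,0)=0]+4[\varphi_i(x,y)=0]$. Sum over $i$ and
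apply~\eqref{eq:scheme} at $(0,0)$ and at $(x,y)$. The constant $\varepsilon$ cancels,
which leaves the stated phase.

The forms in a $Z$-logical have a sum independent of $w_i$, so the set meets cube $i$ in an
even number of qubits. These qubits contribute $u_i\cdot A_i$, where $u_i$ is the sum of
their indices $u$. At least $\delta$ cubes are met, so $d_Z\ge2\delta$. Conversely, the two
qubits $(i,0)$ and $(i,u_i)$ produce $u_i\cdot A_i$ for any $u_i\ne0$, so $d_Z\le2\delta$.
The last claim follows from Lemma~\ref{lem:ops}(a).
\end{proof}

\section{Parity schemes and a 52-qubit example}\label{sec:codes}

\subsection{Six cubes}

Let $y\in\F_2^3$ and set $\varphi_i(x,y)=y+P_i(x)$, where
\begin{equation}\label{eq:six}
\begin{aligned}
P_1&=(1+x_3,\ 1,\ x_1), & P_4&=(x_1+x_2,\ x_1+x_3,\ x_1+x_2+x_3),\\
P_2&=(1,\ x_1,\ x_2), & P_5&=(x_1+x_3,\ x_2+x_3,\ 0),\\
P_3&=(x_2,\ 1+x_2,\ x_3),\qquad & P_6&=(0,\ 0,\ 0).
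\end{aligned}
\end{equation}

\begin{table}[ht]
\centering
\begin{tabular}{@{}c|cccccc@{}}
\toprule
$x$ & $P_1$ & $P_2$ & $P_3$ & $P_4$ & $P_5$ & $P_6$\\
\midrule
000 & 110 & 100 & 010 & \underline{000} & \underline{000} & 000\\
100 & \underline{111} & 110 & 010 & \underline{111} & 100 & 000\\
010 & 110 & \underline{101} & 100 & \underline{101} & 010 & 000\\
001 & 010 & 100 & \underline{011} & \underline{011} & 110 & 000\\
110 & \underline{111} & \underline{111} & 100 & 010 & 110 & 000\\
101 & \underline{011} & 110 & \underline{011} & 100 & 010 & 000\\
011 & 010 & \underline{101} & \underline{101} & 110 & 100 & 000\\
\midrule
111 & 011 & 111 & 101 & 001 & \underline{000} & \underline{000}\\
\bottomrule
\end{tabular}
\caption{Values of the maps~\eqref{eq:six}. The two underlined entries of each row are
equal. The other four entries form the plane $y_3=x_1x_2x_3$.}
\label{tab:six}
\end{table}

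\begin{lemma}\label{lem:six}
These six maps form a parity scheme with $x^*=(1,1,1)$, defect $y_3$, and $\delta=2$.
\end{lemma}

\begin{proof}
By Table~\ref{tab:six}, a point $y$ occurs an odd number of times among
$P_1(x),\dots,P_6(x)$ exactly when $y_3=x_1x_2x_3$. Hence
\[
\#\{i:\varphi_i(x,y)=0\}\equiv x_1x_2x_3+y_3+1\pmod2.
\]
For $u\ne0$ the form $u\cdot A_i$ contains $u\cdot y$, so $\delta\ge2$. The first
coordinates of $A_5$ and $A_6$ sum to $x_1+x_3$, so $\delta=2$.
\end{proof}

\begin{theorem}[Short codes]\label{thm:codes}
Logical CCZ is implemented
\begin{enumerate}
\item[(a)] on a $\nkd{48}{3}{4}$ code by $34$ gates $T$, $12$ gates $T^\dagger$, and two
gates $ZT$;
\item[(b)] on a $\nkd{47}{3}{3}$ code by $34$ gates $T$, $12$ gates $T^\dagger$, and one
gate $ZT$;
\item[(c)] on a $\nkd{52}{3}{4}$ code by $34$ gates $T$ and $18$ gates $T^\dagger$.
\end{enumerate}
\end{theorem}

\begin{proof}
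Apply Proposition~\ref{prop:cube} to Lemma~\ref{lem:six}. The result has $48$ qubits,
$d_Z=4$, and phase $4x_1x_2x_3+4y_3$. The first row of Table~\ref{tab:six} lists the vectors
$\varphi_i(0,0)$. Thus cubes $1,2,3$ each carry four $T$ and four $T^\dagger$, while cubes
$4,5,6$ carry only $T$.

The qubits $(6,000)$ and $(6,001)$ have forms $w_6$ and $w_6+y_3$. Raising both exponents
from $1$ to $5$ adds $4y_3$ to the phase modulo $8$ and removes the defect. Since $T^5=ZT$,
Lemma~\ref{lem:ops}(a) gives~(a).

The qubits $(5,000)$, $(5,100)$, $(6,000)$, $(6,100)$ form a $Z$-logical. Shortening at
$(6,000)$, which amounts to setting $w_6=0$, therefore gives~(b).

Finally $5\equiv-3\pmod8$. By Lemma~\ref{lem:ops}(c), each of the two qubits with exponent
$5$ in~(a) can be replaced by three copies with exponent $-1$. This gives~(c).
\end{proof}

\subsection{Hyperovals and larger distances}

We now identify $\F_2^3$ with $\F_8$ and take the $\varphi_i$ to be $\F_8$-linear forms,
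following the use of $\F_8$ for CCZ in~\cite{GPRW}. Every binary linear form on $\F_8$ is
$v\mapsto\Tr(\nu v)$ for some $\nu$, and two $\F_8$-linear forms with the same trace are
equal. Hence $\delta$ is the least number of the $\varphi_i$ whose $\F_8$-span contains the
form $x$.

We use the regular hyperoval, which consists of the ten forms
\begin{equation}\label{eq:oval}
a+b\tau+e\tau^2\quad(\tau\in\F_8),\qquad b,\qquad e
\end{equation}
in variables $a,b,e$. Any three of them are independent. Indeed, their determinant is a
Vandermonde determinant, $\tau+\tau'$, $(\tau+\tau')^2$, or $1$.

\begin{theorem}\label{thm:higher}
There are codes $\nkd{71}{3}{5}$, $\nkd{72}{3}{6}$, $\nkd{207}{3}{7}$ and
$\nkd{208}{3}{8}$ with $T/T^\dagger$ implementations of CCZ.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:cube} and Lemma~\ref{lem:ops}(b), it suffices to give schemes of
zero defect with $(N,\delta)=(9,3)$ and $(26,4)$.

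\medskip\noindent\emph{Nine forms.}
An even number of the forms~\eqref{eq:oval} vanish at every point $(a,b,e)$. To see this,
count the roots of $a+b\tau+e\tau^2$. There are $0$ or $8$ if $b=e=0$, and there is one if
exactly one of $b,e$ is zero. Otherwise $\tau\mapsto b\tau+e\tau^2$ is additive with a
kernel of size two, so there are $0$ or $2$.

Put $x=e$ and $y=(a,b)$. The nine forms other than $e$ then satisfy~\eqref{eq:scheme} with
$x^*=0$ and $\lambda=0$. No two of them span $x$, and any three do, so $\delta=3$. This
outer code is a projective Reed--Solomon code, as in the $9$-to-$1$ protocol of~\cite{GPRW}.

\medskip\noindent\emph{Twenty-six forms.}
We glue three hyperovals along the forms $a$ and $b$. Choose nonzero
$\mu_1,\mu_2,\mu_3\in\F_8$ with sum zero, let $y=(a,b,e_1,e_2,e_3)$, and take
\begin{equation}\label{eq:26}
a,\quad b,\quad e_i,\quad f_i(\tau)=a+b\tau+e_i\tau^2+\mu_ix\tau^5
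\qquad(1\le i\le3,\ \tau\in\F_8^*).
\end{equation}
Since $v^7=[v\ne0]$, the parity of the number of nonzero values is the sum of their seventh
powers. Expand $f_i^7=f_i\,f_i^2\,f_i^4$. The sum $\sum_{\tau\ne0}\tau^k$ equals $1$ if
$7\mid k$ and $0$ otherwise. The solutions of $k_1+2k_2+4k_3\equiv0\pmod7$ with entries in
$\{0,1,2,5\}$ are the four constant triples and $(5,1,0)$, $(0,5,1)$, $(1,0,5)$. Therefore
\[
\sum_{\tau\ne0}f_i(\tau)^7=a^7+b^7+e_i^7+x^7+\Tr(\mu_i\,x\,b^2a^4).
\]
On summing over $i$, the trace terms cancel because $\mu_1+\mu_2+\mu_3=0$. Adding the seventh
powers of the five remaining forms leaves $x^7$. So~\eqref{eq:scheme} holds with $x^*=0$ and
$\lambda=0$.

Suppose that $x$ were a combination, with nonzero coefficients, of at most three of the
forms~\eqref{eq:26}. Each form involves at most one $e_i$, and an $e_i$ that occurs must
occur at least twice in order to cancel. Hence at most one $e_i$ occurs. Setting $x=0$ now
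gives a relation among at most three distinct forms of one hyperoval~\eqref{eq:oval}, which
is impossible. As $f_1(1)+a+b+e_1=\mu_1x$, we have $\delta=4$.
\end{proof}

\section{Length lower bounds}\label{sec:lower}

The \emph{overlap} of a set of rows is the number of columns in which all of them equal $1$.
A matrix $[K;S]$ satisfies the \emph{Campbell--Howard (CH) conditions}~\cite{CH} if the three
rows of $K$ have odd overlap and every other set of one, two, or three rows has even overlap.
We use the following consequence of the classification of generalized triorthogonal codes.
Lengths up to $38$ were excluded independently in~\cite{LB}.

\begin{theorem}[Wills, Jain, and Singh~{\cite{WJS}}; see also~{\cite[Sec.~4]{LB}}]
\label{thm:wjs}
Every matrix $[K;S]$ with three logical rows that satisfies the CH conditions and has
$d_Z\ge3$ has at least $47$ columns.
\end{theorem}

\subsection{Odd exponents and arbitrary angles}

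\begin{lemma}\label{lem:odd}
Let $\Gamma$ be an integer solution of~\eqref{eq:ccz}. At least $47$ exponents are odd if
$d\ge3$, and at least $48$ are odd if $d\ge4$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:overlap} with $m=0$, the columns with odd exponent satisfy the CH
conditions. A $Z$-logical among these columns is also a $Z$-logical of $G$, so
Theorem~\ref{thm:wjs} applies to them. If $d\ge4$, first shorten at a coordinate with odd
exponent.
\end{proof}

Angles finer than $\pi/4$ lie outside the classification, but they do not reduce the length.

\begin{theorem}[Rotation lower bound]\label{thm:rot}
A code with a rotation implementation of CCZ has $n\ge47$ if $d\ge3$, and $n\ge48$ if $d\ge4$.
\end{theorem}
Appendix~\ref{app:rot} contains the proof. Together with Theorem~\ref{thm:codes}(a,b), this
proves Theorem~\ref{thm:main}(ii).

\subsection{Power moments of a sign pattern}

Fix a $T/T^\dagger$ implementation on a code with $d\ge3$. There are no $Z$-logicals of size
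one or two. Hence a column with zero syndrome is zero, and all columns with a given syndrome
$\beta$ carry the same label $\kappa(\beta)$. For each nonzero syndrome that occurs, let
\[
\gamma_\beta=\sum_{j:\beta_j=\beta}\Gamma_j,\qquad\text{and set}\qquad
L=\sum_\beta|\gamma_\beta|\le n,\qquad M=\sum_\beta\gamma_\beta^2 .
\]
By Lemma~\ref{lem:ops}(c), the $\gamma_\beta$ are an integer solution of~\eqref{eq:ccz} on a
code of the same distance, so Lemma~\ref{lem:odd} applies to them. Below, $\E$ denotes the
average over uniform $y\in\F_2^s$.

\begin{lemma}[Moments]\label{lem:moments}
There are an integer $\rho\in\{4,5,6,7,8\}$ and two functions $U,V$ of $y$, each of the form
$\sum_\beta\pm\gamma_\beta(-1)^{\beta\cdot y}$, such that
\[
U\equiv\rho,\quad V\equiv\rho-8\pmod{16},\qquad \E U=\E V=0,\qquad \E U^2=\E V^2=M.
\]
If $d\ge4$, then also $\E U^3=\E V^3$. In all cases
\begin{equation}\label{eq:variance}
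M\ge\rho(16-\rho)\ge48.
\end{equation}
\end{lemma}

\begin{proof}
Put $F_x(y)=\sum_\beta\gamma_\beta(-1)^{\kappa(\beta)\cdot x+\beta\cdot y}$. From
$(-1)^c=1-2c$ and~\eqref{eq:ccz},
\[
F_x(y)=F_{000}(0)-2\Phi(x,y)\equiv F_{000}(0)+8x_1x_2x_3\pmod{16}.
\]
The $\beta$ are distinct and nonzero, so $\E F_x=0$ and $\E F_x^2=M$. Moreover,
\[
\E F_x^3=\sum_{\beta+\beta'+\beta''=0}\gamma_\beta\gamma_{\beta'}\gamma_{\beta''}
(-1)^{(\kappa(\beta)+\kappa(\beta')+\kappa(\beta''))\cdot x}.
\]
The three syndromes in each term are distinct. If $d\ge4$, their labels sum to zero, so
$\E F_x^3$ does not depend on $x$.

The functions $F_{000}$ and $F_{111}$ are constant modulo $16$, and their residues differ by
$8$. Let $U$ be the one whose residue $\rho$ lies in $\{0,\dots,7\}$, and let $V$ be the
other. If $\rho\le3$, replace $(U,V,\rho)$ by $(-V,-U,8-\rho)$.

No value of $U$ lies strictly between $\rho-16$ and $\rho$. Hence
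$(U-\rho)(U-\rho+16)\ge0$, and averaging gives~\eqref{eq:variance}.
\end{proof}

For projective codes, the class searched in~\cite{LB}, the lemma already proves that
$\mathcal Q_{48}$ is optimal, without any classification.

\begin{corollary}\label{cor:proj}
A projective code with a $T/T^\dagger$ implementation of CCZ has $n\ge48$. If $X^{\otimes n}$
is a stabilizer, then $n\ge64$.
\end{corollary}

\begin{proof}
A projective code has $d\ge3$ and $M=n$, so~\eqref{eq:variance} gives the first claim. If
$X^{\otimes n}$ is a stabilizer, some $y_0$ has $\beta\cdot y_0=1$ for every syndrome $\beta$.
Then $U(y+y_0)=-U(y)$, so $\rho\equiv-\rho\pmod{16}$ and $\rho=8$.
\end{proof}

The codes in Theorem~\ref{thm:codes}(a,c) have $X^{\otimes n}$ as a stabilizer. The first is
projective, so it cannot use $T$ and $T^\dagger$ alone. The second reaches
$M=46+2\cdot3^2=64$ on only $52$ qubits by repeating two columns. The reduction to projective
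supports in~\cite{LB} preserves the CH conditions, but it does not preserve this sign pattern.

\subsection{Excluding lengths below 48 and 52}

\begin{theorem}[$T/T^\dagger$ lower bound]\label{thm:signs}
A code with a $T/T^\dagger$ implementation of CCZ has $n\ge48$ if $d\ge3$, and $n\ge52$ if
$d\ge4$.
\end{theorem}

\begin{proof}
\emph{Step 1. Distance three.}
Suppose $n\le47$. At least $47$ of the $\gamma_\beta$ are odd by Lemma~\ref{lem:odd}, while
$L\le47$. So exactly $47$ are nonzero, and each of these is $\pm1$. Then $M=47$, which
contradicts~\eqref{eq:variance}.

\medskip\noindent\emph{Step 2. Restrict the residue at distance four.}
Suppose $d\ge4$ and $n\le51$. At least $48$ of the $\gamma_\beta$ are odd, so
\[
\sum_\beta\bigl(|\gamma_\beta|-[\gamma_\beta\text{ is odd}]\bigr)\le3.
\]
Every term is even and nonnegative. Hence at most one $|\gamma_\beta|$ exceeds $1$, and that
one is at most $3$. It follows that $M\le L+6\le57$. Since $\rho(16-\rho)\ge60$ for
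$6\le\rho\le8$, only $\rho=4$ and $\rho=5$ remain. In both cases $|U|,|V|\le L\le51$. Write
$M_3=\E U^3=\E V^3$.

\medskip\noindent\emph{Step 3. Exclude $\rho=4$.}
The congruences force $U\le36$ and $V\ge-36$. Therefore, at every $y$,
\begin{align*}
0&\ge(U+12)(U-4)(U-36)=U^3-28U^2-336U+1728,\\
0&\le(V+4)(V-12)(V+36)=V^3+28V^2-336V-1728.
\end{align*}
Averaging gives $M_3\le28M-1728\le-132$ and $M_3\ge1728-28M\ge132$, a contradiction.

\medskip\noindent\emph{Step 4. Exclude $\rho=5$.}
Now $U\le37$, so
\[
0\ge(U+11)(U-5)(U-37)=U^3-31U^2-277U+2035.
\]
Averaging gives
\begin{equation}\label{eq:upper}
M_3\le31M-2035\le-268.
\end{equation}
The values of $V$ are congruent to $-3$, and the only possible one below $-35$ is $-51$. Let
$\eta$ be the fraction of $y$ with $V(y)=-51$. The product $(V+3)(V-13)$ is nonnegative, has
mean $M-39\le18$, and equals $3072$ at $V=-51$. Thus $\eta\le18/3072<1/128$.

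Since $L\le51$, we have $V(y)=-51$ exactly when $L=51$ and every nonzero term
$\pm\gamma_\beta(-1)^{\beta\cdot y}$ is negative. The latter condition is a system of affine
equations in $y$. So $\eta$ is zero or a power of $1/2$, and hence $\eta\le1/256$. The product
\[
(V+3)(V-13)(V+35)=V^3+25V^2-389V-1365
\]
is nonnegative except at $V=-51$, where it equals $-16\cdot3072$. Its mean is therefore at
least $-192$, which gives
\[
M_3\ge1365-192-25M\ge-252.
\]
This contradicts~\eqref{eq:upper}.
\end{proof}

With $\mathcal Q_{48}$ and Theorem~\ref{thm:codes}(c), this proves Theorem~\ref{thm:main}(i).

\subsection{Admissible subspace complements}

The codes of~\cite{LB} have one column for each syndrome in
$\mathcal P_{p,q}=\F_2^p\times(\F_2^q\setminus\{0\})$. Lu and Brown treated $p+q\le9$ and
asked which of these supports occur in general.

\begin{proposition}\label{prop:complement}
For $p,q\ge1$, the support $\mathcal P_{p,q}$ admits logical rows with a $T/T^\dagger$
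implementation of CCZ if and only if $p\ge4$ and $2^p(2^q-1)\ge48$.
\end{proposition}

\begin{proof}
The first $p$ stabilizer rows have odd overlap $2^q-1$, so Lemma~\ref{lem:overlap} excludes
$p\le3$. Corollary~\ref{cor:proj} excludes lengths below $48$.

Each remaining support contains a copy of $\mathcal P_{4,2}$ or $\mathcal P_{6,1}$, obtained
by setting the extra coordinates to zero. Give this copy the labels and signs of the
$48$-qubit or a $64$-qubit code of~\cite{LB}. Give every other column label $0$ and exponent
$+1$. Both the support and the copy are invariant under translations in the first four
coordinates, so the other columns split into affine flats of dimension four. A linear form has
weight $0$, $8$, or $16$ on such a flat. These columns therefore add a multiple of $8$ to
$\Phi$.
\end{proof}

\section{Discussion and open problems}\label{sec:discussion}

We asked how many qubits it costs to remove the entangling correction from a transversal
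CCZ. At distances $3$ and $4$ it costs none: single-qubit gates attain the lengths $47$ and
$48$ that are optimal when the correction is allowed. Restricting every gate to $T$ or
$T^\dagger$ costs exactly one more qubit at distance $3$ and four more at distance $4$.

We do not know whether the codes of Theorem~\ref{thm:higher} are optimal. We also claim no
record for them as distillation protocols, where corrections are free and extensive catalogues
exist~\cite{JWS}. At distance $4$, the least length of a \emph{projective} code with a
$T/T^\dagger$ implementation is still open. By Corollary~\ref{cor:proj}, such a code can be
shorter than $64$ only if $X^{\otimes n}$ is not a stabilizer. Finally, a proof of
Theorem~\ref{thm:wjs} by hand would make all of Theorem~\ref{thm:main} independent of
computation.

\appendix

\section{Facts about codes and phases}\label{app:facts}

\begin{proof}[Proof of Lemma~\ref{lem:ops}]
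For part~(a), let $f(x)=x_1x_2x_3$. Suppose that a word $v=c(x,y)$ with $x\ne0$ has weight
less than $d_Z$, and let $J$ be its support, which may be empty. No subset of $J$ is a
$Z$-logical. So every vector supported on $J$ that is orthogonal to $\mathcal C_2$ is also
orthogonal to $\mathcal C_1$, and the two codes have the same restriction to $J$. Hence for
every $x'$ some word $v'=c(x',y')$ vanishes on $J$. The words $v$ and $v'$ have disjoint
supports, so their phases add, and~\eqref{eq:ccz} gives $f(x+x')+f(x')\equiv f(x)\pmod2$ for
all $x'$. But the left side is odd for exactly two of the eight values of $x'$. Thus no such
$v$ exists. In particular $K$ is independent modulo $\mathcal C_2$, and $d_X\ge d_Z$.

For part~(b), a zero column can simply be deleted, and it lies in no $Z$-logical of minimum
size. Otherwise $\beta_j\ne0$, because $d_Z\ge2$. Solve $c_j(x,y)=0$ for one coordinate of
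$y$, substitute into the other forms, and delete qubit $j$. The variable $x$ stays free
and~\eqref{eq:ccz} still holds. If some of the new forms sum to $\ell(x)\ne0$, the
corresponding old forms sum to $\ell(x)$ or to $\ell(x)+c_j$. So the distance falls by at most
one. Conversely, removing $j$ from an old $Z$-logical leaves a new one.

For part~(c), none of the operations changes $\Phi$ modulo $8$. A $Z$-logical of minimum size
contains neither a zero column nor two equal columns, so $d_Z$ is unchanged.
\end{proof}

The next lemma is the usual comparison of coefficients~\cite{BH,CH}, stated for dyadic
exponents.

\begin{lemma}[Overlap parities]\label{lem:overlap}
Let $\Gamma$ satisfy~\eqref{eq:ccz}, and suppose that all $a_j=2^m\Gamma_j$ are integers, where
$m\ge0$. Restrict $G$ to the columns with $a_j$ odd. Then every set $R$ of rows with
$1\le|R|\le m+3$ has even overlap, with one exception: if $m=0$, the set $R_K$ of the three
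logical rows has odd overlap.
\end{lemma}

\begin{proof}
Write $z=(x,y)$. Expanding $1-2c_j=\prod_i(1-2G_{ij}z_i)$ over the integers gives
\[
2^m\Phi(z)=\sum_{R\ne\emptyset}(-2)^{|R|-1}\sigma_R\prod_{i\in R}z_i,
\qquad \sigma_R=\sum_ja_j\prod_{i\in R}G_{ij}.
\]
By M\"obius inversion, the coefficients of a multilinear polynomial are integer combinations of
its values on binary inputs. Equation~\eqref{eq:ccz} therefore gives
\[
(-2)^{|R|-1}\sigma_R\equiv2^{m+2}\,[R=R_K]\pmod{2^{m+3}}.
\]
So $\sigma_R$ is even when $R\ne R_K$ and $|R|\le m+3$, while
$\sigma_{R_K}\equiv2^m\pmod{2^{m+1}}$. The overlap of $R$ on the odd columns has the parity of
$\sigma_R$.
\end{proof}

\section{Proof of Theorem~\ref{thm:rot}}\label{app:rot}

We use three facts about Reed--Muller codes. The dual of $\RM(t,r)$ is $\RM(r-t-1,r)$, which is
zero if $r\le t$. Otherwise this dual has minimum weight $D=2^{t+1}$, attained exactly by the
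indicators of affine flats of dimension $t+1$~\cite[Ch.~13]{MS}. Finally, it has no weight
strictly between $D$ and $3D/2$~\cite{KT}.

\begin{proof}
The case $d\ge4$ follows from the case $d\ge3$ by shortening. Suppose then that $d\ge3$ and
$n\le46$. By Lemma~\ref{lem:ops}(c) we may assume that the columns $g_j\in\F_2^r$ of $G$ are
distinct and nonzero, where $r=3+s$. Fourier inversion of
$\Phi(z)=\frac12\sum_j\Gamma_j\bigl(1-(-1)^{g_j\cdot z}\bigr)$ gives
\[
\Gamma_j=-2^{1-r}\sum_z\Phi(z)(-1)^{g_j\cdot z}.
\]
By~\eqref{eq:ccz}, $\Phi$ takes integer values. So there is a least $m\ge0$ for which every
$2^m\Gamma_j$ is an integer, and Lemma~\ref{lem:odd} excludes $m=0$.

Let $O$ be the nonempty set of columns with $2^m\Gamma_j$ odd. Let $O'$ be whichever of $O$ and
$O\cup\{0\}$ has even size, so that $|O'|\le46$. By Lemma~\ref{lem:overlap}, every monomial of
degree at most $m+3$ has even sum over $O'$. The indicator of $O'$ is thus a nonzero word of
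$\RM(m+3,r)^\perp$, which has minimum weight $2^{m+4}$. This forces $m=1$. Since $|O'|<48$, the
set $O'$ is an affine flat of dimension five.

A linear form has weight $0$, $16$, or $32$ on $O'$, and the origin contributes nothing to this
weight. Subtracting $1/2$ from every exponent on $O$ therefore changes $\Phi$ by a multiple of
$8$. The result is an integer solution of~\eqref{eq:ccz} on at most $46$ qubits, which
contradicts Lemma~\ref{lem:odd}.
\end{proof}

\end{document}
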